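\documentclass[11pt]{article}
\usepackage{times,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}

\begin{document}
\title{The exact trade-off between sensitivity and noise suppression in stack filters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how much noise a stack filter can remove from a constant signal
when its average sensitivity, the order parameter of the associated Boolean
network, is prescribed. Among balanced filters, the least error is given by
linear interpolation between center weighted medians. The result is exact for
every window size $n$, and the same filters are optimal for all symmetric
noise distributions and all error thresholds. Equivalently, they have the
sharpest threshold among balanced monotone Boolean functions of a given total
influence. For a noise density $\rho$, the least mean square error at
sensitivity $\sigma>1$ is asymptotic to
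$[1+\ln(2n/(\pi(\sigma-1)^2))]/(4n\rho(0)^2)$. Thus a critical balanced filter
removes no noise, while any fixed excess over criticality allows an error
within a logarithmic factor of that of the median. We also find the optimum
over all stack filters and the worst self-dual filters, and show that networks
of self-dual filters on continuous states are critical in the $\ell^1$
distance.
\end{abstract}

\section{Introduction}

A system that processes information has to reject disturbances without
becoming unresponsive. In Boolean network models of gene regulation, this
compromise is measured by the average sensitivity of the update functions
\cite{derrida,sk}. Networks with sensitivity below one are ordered, and those
with sensitivity above one are chaotic. The critical networks in between have
long been proposed as the best suited to a variable environment
\cite{kauffman}.

Filter design involves a similar compromise. Stack filters are nonlinear
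filters built from monotone Boolean functions \cite{wendt}, and there are
procedures for optimizing them, with or without constraints, for a known noise
distribution \cite{astola}. Nykter, Kesseli and Shmulevich \cite{nks}
connected the two subjects by writing the average sensitivity of a stack
filter as a linear function of its rank selection probabilities (RSPs). In
simulations with all five-input filters, they found that the smallest errors
came from chaotic filters and not from critical ones. They also observed that
the dynamical regime can change when the states are made continuous. Their work
leaves a quantitative question open. Given a window size and a bound on the
sensitivity, how small can the error be, and which filters attain it?

The theory of Boolean functions, where average sensitivity is called total
influence, supplies the two ends of the answer. Among balanced monotone
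functions, majority has the largest influence and the sharpest threshold,
while a single variable has the smallest influence and the coarsest threshold
\cite{harper,mossel}. A function with influence near one is close to a single
variable under the uniform distribution \cite{fkn}, but this does not control
its response to biased inputs, which governs noise suppression. The
inequalities that compare different biases, from Moore and Shannon \cite{ms}
to Ellis, Keller and Lifshitz \cite{ekl} and Chang, Liu and Liu \cite{cll},
limit how slowly a monotone function can switch. Here we need to know how
quickly it can switch. Ahlberg and Steif \cite{as} studied limit laws of the
switching point, which is the output of a stack filter on uniform inputs. They
noted that its scale is at least of order $n^{-1/2}$ and need not be the
reciprocal of the influence. To our knowledge, the optimal relation between
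the two has not been determined.

We will find this relation exactly, for every window size. The optimal
balanced filters turn out to be the center weighted medians \cite{kolee},
which were introduced for detail preservation, together with filters lying
between consecutive ones. For self-dual filters this follows quickly from the
Erd\H{o}s--Ko--Rado theorem \cite{ekr}, in the spirit of work on the profiles
of intersecting families \cite{efk,meyerowitz}. For general balanced filters
the corresponding bound on individual layers is false, and the main work is
to show that violating it always increases the error. We then derive the
asymptotic cost of operating near criticality and examine continuous states.

\section{Background}

\subsection{Average sensitivity and balance}

Let $f$ be a nonconstant monotone Boolean function of $n\ge3$ variables. Write
$w(x)$ for the Hamming weight of $x$ and $\bar x$ for its complement. The $k$th
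layer of the cube consists of the $B_k=\binom nk$ vectors of weight $k$. Let
$a_k$ be the fraction of this layer on which $f=1$. If the inputs are
independent and equal to one with probability $u$, then $f=1$ with probability
\[
h(u)=\sum_{k=0}^n B_ka_ku^k(1-u)^{n-k}.
\]
By the Margulis--Russo formula \cite{odonnell}, $h'(u)$ is the expected number
of inputs whose flip changes $f$. In particular, the average sensitivity is
\begin{equation}\label{eq:s}
s^f=h'(1/2)=2^{1-n}\sum_{k=0}^nB_k(2k-n)a_k .
\end{equation}

We call $f$ \emph{balanced} if $h(1/2)=1/2$. In the annealed approximation,
the fraction of active nodes in a network built from $f$ evolves by
$u\mapsto h(u)$ \cite{kesseli}. Hence the balanced functions are those for
which the uniform distribution, under which $s^f$ is computed, is stationary.
By the edge-isoperimetric inequality \cite{harper}, a balanced function has
$s^f\ge1$, and in the monotone case equality holds only for $f=x_i$.

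The dual of $f$ is $f^*(x)=1-f(\bar x)$. Its layer densities are
$a_k^*=1-a_{n-k}$, and $h^*(u)=1-h(1-u)$. A function is \emph{self-dual} if
$f=f^*$. Self-dual functions are balanced, but the converse does not hold.

\subsection{Stack filters}

The stack filter $S_f$ is obtained from $f$ by reading conjunction as minimum
and disjunction as maximum. Thus $S_f(X)>t$ exactly when $f$ equals one on the
vector of indicators of $X_i>t$. As in statistical filter design
\cite{astola}, we consider a constant signal in i.i.d.\ noise. After
subtracting the signal, the inputs $X_i$ are the noise samples and
$Y=S_f(X)$ is the error, with
\[
\Pr\{Y>t\}=h(\Pr\{X_1>t\}),\qquad \Pr\{Y<-t\}=h^*(\Pr\{X_1<-t\}).
\]
For continuous noise, balance means that the filter preserves the median. In
that case $Y$ is the order statistic $X_{(i)}$ with probability
$p_i=a_{n+1-i}-a_{n-i}$, and summation by parts turns (\ref{eq:s}) into the
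identity $s^f=2^{1-n}\sum_i iB_ip_i$ of \cite{nks}.

Define the \emph{error function}
\[
g^f(q)=\tfrac12\,[h(q)+1-h(1-q)],\qquad 0\le q\le\tfrac12 .
\]
Suppose either that the noise is symmetric, or that it has median zero and $f$
is self-dual. Then, for $t\ge0$,
\begin{equation}\label{eq:tail}
\Pr\{|Y|>t\}=g^f(\Pr\{X_1>t\})+g^f(\Pr\{X_1<-t\}).
\end{equation}
The mean square error (MSE) is $\int_0^\infty2t\Pr\{|Y|>t\}\,dt$. A pointwise
linear inequality between error functions therefore carries over to all tail
probabilities and to the MSE. Since $g^f(0)=0$ and $g^f(1/2)=1/2$ for every
$f$, only $0<q<1/2$ needs attention.

Let $m=\lceil n/2\rceil$. For $1\le r\le m$, the \emph{center weighted median}
is given by the self-dual function
\[
C_r(x)=\begin{cases}0,&w(x)<r,\\ x_1,&r\le w(x)\le n-r,\\ 1,&w(x)>n-r,\end{cases}
\]
where the center of the window is labeled $1$. Its output is the median of
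$X_{(r)}$, $X_1$ and $X_{(n+1-r)}$. The filter $C_1$ is the identity, and $C_m$
is the median, with $X_1$ counted twice if $n$ is even. We write $s_r$ and
$g_r$ for the sensitivity and error function of $C_r$.

\subsection{Shadows of layers}

Order binary vectors lexicographically, with $1$ before $0$. The shadow in
layer $l$ of a subset of layer $k<l$ consists of the vectors of weight $l$
lying above one of its members. The Kruskal--Katona theorem
\cite{kruskal,katona} states that, among subsets of layer $k$ of a given size,
the initial segment has the smallest shadow. Consequently, $a_l$ is at least
the density of the shadow of the initial segment of density $a_k$.

We also use the equality case of a theorem of Matsumoto and Tokushige
\cite{mt} (see also \cite{cll}). Suppose that $n>2r$, that two families of
$r$-subsets of an $n$-set each have $\binom{n-1}{r-1}$ members, and that every
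member of one meets every member of the other. Then both consist of all
$r$-sets containing one common element.

\section{Least error at a given average sensitivity}

Our aim is to show that if $f$ is balanced and
$s^f=(1-\lambda)s_r+\lambda s_{r+1}$ with $0\le\lambda\le1$, then
\begin{equation}\label{eq:main}
g^f(q)\ge(1-\lambda)g_r(q)+\lambda g_{r+1}(q).
\end{equation}

\subsection{Pairing the layers}

Fix $0<q<1/2$, and put
\[
b_k=\tfrac12(a_k+a_k^*),\qquad j_k=n-2k .
\]
Then $b_0=0$ and $b_{n-k}=1-b_k$. For $k<n/2$ we have $0\le b_k\le1/2$, because
$a_k\le a_{n-k}$. Combining layers $k$ and $n-k$ gives
\begin{equation}\label{eq:pair}
s^f=s_m-2^{2-n}\sum_{k<n/2}B_kj_kb_k,\qquad
g^f(q)=g_m(q)+\sum_{k<n/2}B_kj_kb_k\psi_k,
\end{equation}
where, with $\theta=\frac12\ln\frac{1-q}{q}>0$,
\[
\psi_k=\frac{q^k(1-q)^{n-k}-q^{n-k}(1-q)^k}{j_k}
=2[q(1-q)]^{n/2}\,\frac{\sinh(\theta j_k)}{j_k}.
\]
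The last expression is a power series in $j_k^2$ with positive coefficients.
Thus $\psi_k$ is a strictly increasing convex function of $j_k^2$.

For $C_r$, the coefficient $b_k$ is $0$ when $k<r$ and $k/n$ when $r\le k<n/2$.
By (\ref{eq:pair}), $1=s_1<\dots<s_m$ and $g_1(q)>\dots>g_m(q)$, and the segment
from $(s_r,g_r(q))$ to $(s_{r+1},g_{r+1}(q))$ has slope $-2^{n-2}\psi_r$. Every
balanced $f$ has $1\le s^f\le s_m$, so suitable $r<m$ and $\lambda$ always
exist. The difference between the two sides of (\ref{eq:main}) is
\begin{align}
\Delta&=g^f(q)-g_r(q)+2^{n-2}\psi_r(s^f-s_r)\notag\\
&=\sum_{k<n/2,\ k\ne r}B_kj_k\,|\psi_k-\psi_r|\,e_k,\qquad
e_k=\begin{cases}b_k,&k<r,\\ k/n-b_k,&k>r.\end{cases}\label{eq:delta}
\end{align}
Hence (\ref{eq:main}) holds whenever $b_k\le k/n$ for all $k<n/2$.

\subsection{Bounds on a single layer}

The densities of $x_1\wedge x_2$ and $x_1\vee x_2$ in layer $k$ are
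\[
\alpha_k=\frac{k(k-1)}{n(n-1)},\qquad \omega_k=1-\alpha_{n-k}.
\]
For $1\le k<n/2$ we need two consequences of the Kruskal--Katona theorem.
Arguments of this kind are standard for cross-intersecting families; see, for
example, \cite{fk}.

\begin{itemize}
\item[(A)] If $a_k\ge\omega_k$, then $a_l\ge\omega_l$ for $l\ge k$, and
$a_l^*\le\alpha_l$ for $l\le n-k$.
\item[(B)] If $a_k<\omega_k$ and $a_k^*<\omega_k$, then $b_k\le k/n$, with
equality only if $a_k=a_k^*=k/n$.
\end{itemize}

For (A), the vectors of weight $k$ with $x_1\vee x_2=1$ form an initial
segment, whose shadow in layer $l$ has density $\omega_l$. The second
assertion is the first one rewritten for $f^*$.

For (B), assume by symmetry that $a_k\ge a_k^*$. The claim is clear if
$a_k\le k/n$. Otherwise $B_ka_k=\binom{n-1}{k-1}+t$ with
$0<t<\binom{n-2}{k-1}$. The initial segment of this size contains all vectors
of the layer with $x_1=1$, and $t$ vectors with $(x_1,x_2)=(0,1)$. The latter
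form a nonempty proper subset of layer $k-1$ of the cube on the other $n-2$
variables. The inclusion graph between layers $k-1$ and $n-k-1$ of that cube
is regular and connected, so these $t$ vectors have more than $t$ neighbors.
Therefore $B_ka_{n-k}>\binom{n-1}{k}+t$, that is,
$B_ka_k^*<\binom{n-1}{k-1}-t$. This gives $b_k<k/n$.

Call $f$ \emph{exceptional} if $a_k\ge\omega_k$ or $a_k^*\ge\omega_k$ for some
$1\le k<n/2$. If $f$ is not exceptional, (B) and (\ref{eq:delta}) prove
(\ref{eq:main}). This covers all self-dual functions, since (A) with $l=k$
shows that they are never exceptional.

Balanced functions can, however, violate $b_k\le k/n$. Start with
$x_1\vee x_2\vee x_3$ and delete true vectors in order of increasing weight
until the function is balanced. For large $n$, the layers just below $n/2$ are
untouched and have $b_k>k/n$. So (\ref{eq:delta}) can contain negative terms.

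\subsection{Exceptional balanced functions}

Let $f$ be balanced and exceptional. We show that $\Delta>0$. The idea is that
balance confines the negative terms to a narrow central band and forces
larger positive terms outside it.

Replacing $f$ by $f^*$ changes none of $b_k$, $s^f$ and $g^f$. We may therefore
assume that $a_\kappa\ge\omega_\kappa$ for some $1\le\kappa<n/2$, and take
$\kappa$ least. Put
\[
I=\{\kappa,\dots,n-\kappa\},\qquad T=\sum_{k\in I}B_k .
\]
By (A),
\begin{equation}\label{eq:exc}
a_k\ge\omega_k\quad(k\ge\kappa),\qquad a_k^*\le\alpha_k\quad(k\le n-\kappa).
\end{equation}
In particular, (B) applies to every layer $1\le k<\kappa$.

First we bound the width of the band. For $k<\kappa$ we have $k\le(n-3)/2$, so
$\omega_k\le3/4$. Balance and (\ref{eq:exc}) give
\[
2^{n-1}\ge\sum_{k\ge\kappa}B_k\omega_k
\ge\frac34\,2^n-\frac34\sum_{k<\kappa}B_k,
\]
and hence $\sum_{k<\kappa}B_k\ge2^n/3$. For uniform $x$, the variable $n-2w(x)$
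has mean zero and variance $n$. We have just shown that its absolute value is
at least $j_\kappa+2$ with probability at least $2/3$. Chebyshev's inequality
yields $(j_\kappa+2)^2\le3n/2$. Since $B_k$ decreases as $j_k^2$ increases, the
$B_k$-weighted mean of $j_k^2$ over $I$ is at most the unweighted mean, which
is $j_\kappa(j_\kappa+2)/3$. Thus
\begin{equation}\label{eq:band}
\sum_{k\in I}B_kj_k^2<\frac{nT}{2}.
\end{equation}

Next we find what balance requires outside the band. The sequence $a_k-a_k^*$
is symmetric under $k\mapsto n-k$, and balance says that
$\sum_{k=0}^nB_k(a_k-a_k^*)=0$. Also
$\omega_k-\alpha_k=(n^2-j_k^2)/(2n(n-1))$. With
$\delta_k=\max(a_k^*-a_k,0)$, it follows from (\ref{eq:exc}) and
(\ref{eq:band}) that
\[
2\sum_{k<\kappa}B_k\delta_k\ge\sum_{k\in I}B_k(a_k-a_k^*)
\ge\sum_{k\in I}B_k\frac{n^2-j_k^2}{2n(n-1)}>\frac T2 .
\]
For $k<\kappa$ we have $\delta_k\le\alpha_k\le k/(2n)\le1/4$ and
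$B_k\le B_\kappa\le T/2$. No single layer therefore contributes more than
$T/8$ to $\sum_{k<\kappa}B_k\delta_k$, and
\begin{equation}\label{eq:mass}
\sum_{k<\kappa,\ k\ne r}B_k\delta_k>\frac T8 .
\end{equation}
Moreover,
\begin{equation}\label{eq:e}
e_k\ge\delta_k/2\qquad(k<\kappa,\ k\ne r).
\end{equation}
For $k<r$ this holds because $b_k\ge a_k^*/2$. For $k>r$ and $\delta_k=0$ it
follows from (B). For $k>r$ and $\delta_k>0$ we have
$b_k\le a_k^*\le\alpha_k\le k/(2n)$, so $e_k\ge\alpha_k\ge\delta_k$.

It remains to compare the weights in (\ref{eq:delta}). The divided differences
\[
c_k=\frac{\psi_k-\psi_r}{j_k^2-j_r^2}\qquad(k<n/2,\ k\ne r)
\]
are positive and, by convexity, nonincreasing in $k$. Hence there is a $c>0$
with $c_k\ge c$ for $k<\kappa$ and $c_k\le c$ for $k\ge\kappa$. We claim that
\begin{equation}\label{eq:weight}
j_k\,|j_k^2-j_r^2|\ge2(j_r^2-1)\qquad(k<\kappa,\ k\ne r).
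\end{equation}
Here $j_k\ge3$ and $|j_k-j_r|\ge2$. If $j_k>j_r$, the left side is at least
$4(j_r+1)(j_r+2)$. If $j_k<j_r$, then $j_r\ge5$, and the left side is a concave
function of $j_k$ on $[3,j_r-2]$. Its endpoint values are $3(j_r^2-9)$ and
$4(j_r-1)(j_r-2)$, both of which are at least $2(j_r^2-1)$ when $j_r\ge5$.
This proves the claim.

By (\ref{eq:mass}), (\ref{eq:e}) and (\ref{eq:weight}), the terms of
(\ref{eq:delta}) with $k<\kappa$ have a sum strictly greater than
\[
c\,(j_r^2-1)\,T/8 .
\]
This remains true when $j_r=1$, since at least one of them is positive. A
negative term must have $k\ge\kappa$ and $k>r$. For such $k$, the bound
$b_k\le1/2$ gives $e_k\ge-j_k/(2n)$, while $|\psi_k-\psi_r|\le c(j_r^2-1)$. By
(\ref{eq:band}) and symmetry, the negative terms have total absolute value at
most
\[
\frac{c(j_r^2-1)}{2n}\sum_{\kappa\le k<n/2}B_kj_k^2\le c\,(j_r^2-1)\,T/8 .
\]
Therefore $\Delta>0$, and (\ref{eq:main}) holds for every balanced function.

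\subsection{Filters that attain the bound}

For $r<m$, the $\binom{n-1}{r-1}$ vectors of weight $r$ with $x_1=1$ are minimal
true vectors of $C_r$. Make any $i$ of them false and their complements true.
The result is self-dual. It is also monotone, because every vector above one
of these complements is true. Among the coefficients $b_k$ with $k<n/2$, only
$b_r$ has changed, so $\Delta=0$. The sensitivity is $s_r+ij_r2^{2-n}$, which
corresponds to $\lambda=i/\binom{n-1}{r-1}$.

Conversely, suppose that $f$ is balanced, $r<n/2$, $s^f\le s_r$, and
$g^f(q)\le g_r(q)$ for one $q\in(0,1/2)$. The lower bound (\ref{eq:main}) is
strictly decreasing in the sensitivity, so $s^f=s_r$ and $\Delta=0$. Hence $f$
is not exceptional and all $e_k$ vanish. Now (\ref{eq:pair}) gives $b_r=r/n$,
and (B) gives $a_r=a_r^*=r/n$.

A true vector of $f$ and a true vector of $f^*$ always have a common one. By
the Matsumoto--Tokushige theorem, both functions agree on layer $r$ with the
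same variable $x_i$. Monotonicity of $f$ gives $f\ge x_i$ for $w(x)\ge r$, and
that of $f^*$ gives $f\le x_i$ for $w(x)\le n-r$. Finally, $b_k=0$ for $k<r$
forces $f=0$ below layer $r$ and $f=1$ above layer $n-r$. We have proved the
following.

\begin{theorem}\label{thm:main}
Let $f$ be a balanced monotone function of $n\ge3$ variables. Write
$s^f=(1-\lambda)s_r+\lambda s_{r+1}$, with $1\le r<m$ and $0\le\lambda\le1$.
Then
\[
g^f(q)\ge(1-\lambda)g_r(q)+\lambda g_{r+1}(q)\qquad\text{for all }0\le q\le1/2.
\]
Whenever $\lambda\binom{n-1}{r-1}$ is an integer, one self-dual function
attains equality for all $q$. For $r<n/2$ and each $0<q<1/2$, the function
$C_r$ is, up to a permutation of the variables, the unique minimizer of
$g^f(q)$ among balanced monotone functions with $s^f\le s_r$.
\end{theorem}

The values of $s^f$ at which equality is attained are at most $n2^{2-n}$ apart.
The lower bound is convex in the sensitivity, since its slopes
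$-2^{n-2}\psi_r$ increase with $r$. It therefore also holds for the mean error
function and mean sensitivity of any ensemble of balanced filters.

\section{Filter performance near the critical regime}

By (\ref{eq:tail}) and Theorem~\ref{thm:main}, a balanced filter under
symmetric noise of finite variance satisfies
\begin{equation}\label{eq:mse}
\mathrm{MSE}(f)\ge(1-\lambda)\,\mathrm{MSE}(C_r)+\lambda\,\mathrm{MSE}(C_{r+1}).
\end{equation}
The same inequality holds for every tail probability of $|Y|$. For self-dual
filters, the noise need only have median zero. The optimal filters do not
depend on the noise distribution, which may be Gaussian, bimodal or impulsive.
For example, with $n=5$ and noise uniform on $[-\frac12,\frac12]$, the boundary
in the plane of sensitivity and MSE has vertices
\[
(1,\tfrac1{12}),\qquad(\tfrac{11}8,\tfrac{23}{420}),\qquad(\tfrac{15}8,\tfrac1{28}).
\]

Balance can be dropped at the cost of changing the optimal filters. Let $R_r$,
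$1\le r\le m$, be the rank order filter with $R_r(x)=1$ exactly when
$w(x)\ge r$. Its sensitivity is $n\binom{n-1}{r-1}2^{1-n}$, and it has $b_k=0$
for $k<r$ and $b_k=1/2$ for $r\le k<n/2$. Since $0\le b_k\le1/2$ for every $f$,
all sensitivities lie between those of $R_1$ and $R_m$. The calculation
(\ref{eq:delta}), with $1/2$ in place of $k/n$, now has only nonnegative terms.
Thus (\ref{eq:main}) and (\ref{eq:mse}) hold for \emph{all} stack filters when
$C_r$ is replaced by $R_r$. Equality is attained by deleting true vectors of
weight $r$ from $R_r$.

\subsection{Large windows}

Assume that the noise has finite variance and an even density $\rho$ that is
continuous and positive at zero. Let $V_n(\sigma)$ be the least MSE of a
balanced filter with $s^f\le\sigma$. We first evaluate $s_r$ and
$\mathrm{MSE}(C_r)$.

From (\ref{eq:pair}),
$s_r-1=2^{2-n}\sum_{i=0}^{r-2}\binom{n-1}{i}(n-2-2i)$. The identity
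$\binom{n-1}{i}(n-1-2i)=(n-1)[\binom{n-2}{i}-\binom{n-2}{i-1}]$ then gives, for
$2\le r\le m$,
\begin{equation}\label{eq:sr}
s_r-1=2^{2-n}\left[(n-1)\binom{n-2}{r-2}-\sum_{i=0}^{r-2}\binom{n-1}{i}\right].
\end{equation}
The ratio of the first term in brackets to the second is the binomially
weighted mean of $n-1-2i$ over $i\le r-2$. This is at least the corresponding
mean over $i\le(n-1)/2$, which has order $\sqrt n$. The second term is
therefore negligible, uniformly in $r$. In particular, $s_r-1$ is exponentially
small if $r/n$ stays bounded away from $1/2$. If instead $r/n\to1/2$, put
$z=(n-2r)/\sqrt n$. Stirling's formula gives
\begin{equation}\label{eq:z}
1+\ln\frac{2n}{\pi(s_r-1)^2}\sim1+z^2 .
\end{equation}

For the error, write $X_{(k)}=Q(U_{(k)})$, where $Q$ is the quantile function
of the noise and the $U_{(k)}$ are uniform order statistics. We have
$Q(\frac12+v)\sim v/\rho(0)$ as $v\to0$, and
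\[
E\left(U_{(k)}-\tfrac12\right)^2=\left(\frac{k}{n+1}-\frac12\right)^2
+\frac{k(n+1-k)}{(n+1)^2(n+2)} .
\]
When $k/n\to1/2$, the density of $U_{(k)}$ is uniformly exponentially small
outside any fixed neighborhood of $1/2$. Since $Q$ is square integrable, that
region contributes $o(1/n)$ to $EX_{(k)}^2$. Uniformly for $r\le k\le n+1-r$, we
obtain
\[
EX_{(k)}^2\sim\frac{1+(n-2k)^2/n}{4n\rho(0)^2}.
\]
The RSPs of $C_r$ equal $1/n$ at the $o(n)$ ranks strictly between $r$ and
$n+1-r$. The remaining probability lies on these two ranks. Consequently,
\begin{equation}\label{eq:mser}
\mathrm{MSE}(C_r)\sim EX_{(r)}^2\sim\frac{1+z^2}{4n\rho(0)^2}.
\end{equation}

Now let $1+e^{-o(n)}\le\sigma_n\le s_m$, and choose $r$ with
$s_r\le\sigma_n\le s_{r+1}$. Then $r/n\to1/2$ by (\ref{eq:sr}), and
(\ref{eq:mse}) gives
$\mathrm{MSE}(C_{r+1})\le V_n(\sigma_n)\le\mathrm{MSE}(C_r)$. Replacing $r$ by
$r+1$ changes $1+z^2$ by a factor $1+o(1)$. Combining (\ref{eq:z}) and
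(\ref{eq:mser}) gives the next result.

\begin{theorem}\label{thm:asym}
Under the above assumptions on the noise, if $1+e^{-o(n)}\le\sigma_n\le s_m$,
then
\[
V_n(\sigma_n)\sim\frac{1}{4n\rho(0)^2}
\left(1+\ln\frac{2n}{\pi(\sigma_n-1)^2}\right).
\]
\end{theorem}

The same argument applied to $R_r$, whose MSE is $EX_{(r)}^2$, gives the
optimum over all stack filters. One replaces $\sigma_n-1$ by $\sigma_n$, and
the range becomes $e^{-o(n)}\le\sigma_n\le s_m$.

At $\sigma_n=s_m\sim\sqrt{2n/\pi}$, Theorem~\ref{thm:asym} returns the
classical variance of the median. Staying within a constant factor of that
variance requires sensitivity of order $\sqrt n$. This makes precise the
observation in \cite{nks} that the best filters are chaotic. Yet little chaos
is needed for strong noise suppression. A balanced filter with $s^f=1$ returns
one fixed input sample, whereas
\[
V_n(1+\varepsilon)\sim\frac{\ln n}{4n\rho(0)^2}
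\qquad\text{for every fixed }\varepsilon>0 .
\]

\subsection{The worst self-dual filters}

High sensitivity does not by itself guarantee a small error. Let $L$ be a
lexicographic initial segment of the whole cube, contained in $\{x_1=1\}$, and
let $\ell_k$ be its density in layer $k$. Define $f_L$ as the self-dual
function that agrees with the indicator of $L$ for $w(x)<n/2$ and with $x_1$
for $w(x)=n/2$. It is monotone, because $L$ is closed upwards and
$f_L\le x_1$ below the middle, while $f_L\ge x_1$ above it. We compare an
arbitrary self-dual $f$ with $f_L$, following the use of lexicographic families
in \cite{ekl}.

Suppose that $a_k>\ell_k$. The initial segment of layer $k$ of density $a_k$
then contains some $y\notin L$. Any $x\in L$ of weight $l>k$ precedes $y$, and
keeping only the first $k$ ones of $x$ gives a vector that precedes or equals
$y$. So $x$ is in the shadow of this segment, and $a_l\ge\ell_l$.

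Let $k_0$ be the least $k<n/2$ with $a_k>\ell_k$. If there is none, then
$g^f\le g^{f_L}$ by (\ref{eq:pair}). Otherwise
$(a_k-\ell_k)(\psi_k-\psi_{k_0})\le0$ for all $k<n/2$, and (\ref{eq:pair}) yields
\[
g^f(q)-g^{f_L}(q)\le2^{n-2}\psi_{k_0}\,(s^{f_L}-s^f).
\]

\begin{theorem}\label{thm:worst}
If $f$ is monotone and self-dual and $s^f\ge s^{f_L}$, then
$g^f(q)\le g^{f_L}(q)$ for all $0\le q\le1/2$.
\end{theorem}

As $L$ grows one vector at a time, $s^{f_L}$ falls from $s_m$ to $1$ in steps of
at most $n2^{2-n}$. Theorems~\ref{thm:main} and~\ref{thm:worst} thus describe
both boundaries of the region occupied by self-dual filters. For
$L=\{x_1=\dots=x_d=1\}$, with $d$ fixed and $n\to\infty$, we have
$s^{f_L}/s_m\to1-2^{1-d}$ and $g^{f_L}(q)\to q^d$ for $q<1/2$. Hence
$s^f/s_m\to1$ forces $g^f(q)\to0$ for all $q<1/2$, but no fixed smaller
fraction of the maximal sensitivity does so.

\subsection{Networks with continuous states}

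The change of regime reported in \cite{nks} was measured with a
compression-based distance. For the $\ell^1$ distance, it can be established
by a short calculation. Let the $X_i$ be independent and uniform on $[0,1]$,
and let $X^{[i]}$ be $X$ with its $i$th coordinate resampled. That coordinate
moves by $1/3$ on average, so the continuous counterpart of $s^f$ is
\[
\tau^f=3\sum_iE\,|S_f(X)-S_f(X^{[i]})| .
\]
The absolute difference of two outputs is the length of the set of thresholds
that separate them. At threshold $1-u$, resampling flips the $i$th input bit
with probability $2u(1-u)$, independently of the other bits. Since $1-Y$ has
density $h'$, the Margulis--Russo formula gives
\begin{equation}\label{eq:tau}
\tau^f=6\int_0^1u(1-u)h'(u)\,du=\frac32-6E\left(Y-\tfrac12\right)^2 .
\end{equation}
For self-dual $f$, the bound $b_k\le k/n$ and (\ref{eq:pair}) give $g^f\le g_1$.
Thus $E(Y-\frac12)^2\le1/12$, and $1\le\tau^f<3/2$ for every window size.

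Consider now any finite network of self-dual stack filters, started from
independent uniform states. At any time, each node is a self-dual stack filter
of the initial state, because this class is closed under composition. Resample
the initial state of one uniformly chosen node. The expected $\ell^1$ distance
between the two trajectories, divided by its initial value, is the average of
$\tau$ over these composed filters. It therefore stays in $[1,3/2)$ at all
times, for every wiring. In contrast, a binary tree-structured network of depth
$t$ built from a balanced $f$ has sensitivity $(s^f)^t$, by the chain rule
applied to $h$. Filters that amplify binary perturbations exponentially are
thus critical on continuous states in this distance.

\section{Conclusions}

We have replaced the empirical relation between sensitivity and filtering error
by sharp inequalities that hold for every window size. Center weighted medians
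determine the least error of balanced filters, rank order filters determine it
for all stack filters, and lexicographic filters give the largest error of
self-dual ones. A balanced filter must be chaotic to remove any noise, but a
sensitivity just above one already allows an error within a logarithmic factor
of the optimum.

The results concern a constant signal in independent noise. They do not cover
errors near edges, or filters that are not self-dual under asymmetric noise.
The largest error of a general balanced filter at a given sensitivity also
remains to be determined.

\begin{thebibliography}{99}
\bibitem{derrida} B. Derrida and Y. Pomeau, ``Random networks of automata: a
simple annealed approximation,'' \emph{Europhys. Lett.} 1, 1986.
\bibitem{sk} I. Shmulevich and S. A. Kauffman, ``Activities and sensitivities
in Boolean network models,'' \emph{Phys. Rev. Lett.} 93, 048701, 2004.
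\bibitem{kauffman} S. A. Kauffman, \emph{The Origins of Order}, Oxford
University Press, 1993.
\bibitem{wendt} P. D. Wendt, E. J. Coyle and N. C. Gallagher, ``Stack
filters,'' \emph{IEEE Trans. Acoust. Speech Signal Process.} 34, 1986.
\bibitem{astola} J. Astola and P. Kuosmanen, ``Statistical design of stack
filters,'' \emph{Proc. SPIE} 3457, 1998.
\bibitem{nks} M. Nykter, J. Kesseli and I. Shmulevich, ``Dynamical systems
analysis of stack filters,'' arXiv:0907.4551, 2009.
\bibitem{harper} L. H. Harper, ``Optimal assignments of numbers to vertices,''
\emph{J. SIAM} 12, 1964.
\bibitem{mossel} E. Mossel, ``Probabilistic aspects of voting, intransitivity
and manipulation,'' arXiv:2012.10352, Chapter 5.
\bibitem{fkn} E. Friedgut, G. Kalai and A. Naor, ``Boolean functions whose
Fourier transform is concentrated on the first two levels,'' \emph{Adv. Appl.
Math.} 29, 2002.
\bibitem{ms} E. F. Moore and C. E. Shannon, ``Reliable circuits using less
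reliable relays,'' \emph{J. Franklin Inst.} 262, 1956.
\bibitem{ekl} D. Ellis, N. Keller and N. Lifshitz, ``On a biased edge
isoperimetric inequality for the discrete cube,'' arXiv:1702.01675.
\bibitem{cll} F. Chang, H. Liu and M. Liu, ``Upper-shadow comparisons on the
slice and the Frankl--Tokushige product conjectures,'' arXiv:2607.21589, 2026.
\bibitem{as} D. Ahlberg and J. E. Steif, with an appendix by G. Pete,
``Scaling limits for the threshold window: When does a monotone Boolean
function flip its outcome?'' arXiv:1405.7144.
\bibitem{kolee} S.-J. Ko and Y. H. Lee, ``Center weighted median filters and
their applications to image enhancement,'' \emph{IEEE Trans. Circuits Syst.}
38, 1991.
\bibitem{ekr} P. Erd\H{o}s, C. Ko and R. Rado, ``Intersection theorems for
systems of finite sets,'' \emph{Quart. J. Math.} 12, 1961.
\bibitem{efk} P. L. Erd\H{o}s, P. Frankl and G. O. H. Katona, ``Extremal
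hypergraph problems and convex hulls,'' \emph{Combinatorica} 5, 1985.
\bibitem{meyerowitz} A. Meyerowitz, ``Maximal intersecting families,''
\emph{European J. Combin.} 16, 1995.
\bibitem{odonnell} R. O'Donnell, \emph{Analysis of Boolean Functions},
Cambridge University Press, 2014.
\bibitem{kesseli} J. Kesseli, P. R\"am\"o and O. Yli-Harja, ``Iterated maps for
annealed Boolean networks,'' \emph{Phys. Rev. E} 74, 046104, 2006.
\bibitem{kruskal} J. B. Kruskal, ``The number of simplices in a complex,'' in
\emph{Mathematical Optimization Techniques}, 1963.
\bibitem{katona} G. O. H. Katona, ``A theorem of finite sets,'' in
\emph{Theory of Graphs}, 1968.
\bibitem{mt} M. Matsumoto and N. Tokushige, ``The exact bound in the
Erd\H{o}s--Ko--Rado theorem for cross-intersecting families,'' \emph{J. Combin.
Theory Ser. A} 52, 1989.
\bibitem{fk} P. Frankl and A. Kupavskii, ``A size-sensitive inequality for
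cross-intersecting families,'' arXiv:1603.00936.
\end{thebibliography}

\end{document}
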